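\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title{A short proof that substitutive tilings of the hyperbolic plane lift to subshifts of finite type on $BS(1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Aubrun and Schraudner: for every $n\geq2$, the tilings of the hyperbolic plane defined by a primitive 1D substitution lift to a subshift of finite type on $BS(1,n)$. We read a configuration as a nested sequence of partitions of $\Z[\frac1n]$ into intervals, and show by averaging that these intervals have the lengths prescribed by the substitution. The resulting subshift is always strongly aperiodic and has zero entropy.
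\end{abstract}

\section*{Introduction}

A subshift of finite type (SFT) on a finitely generated group is a set of colorings of the group defined by finitely many local rules. A basic question is which global structures such rules can force. On $\Z^2$, Robinson forced a hierarchy of squares~\cite{Robinson}, and Mozes extended this to substitutions~\cite{Mozes}. Kari forced rows whose densities follow an aperiodic multiplicative dynamics~\cite{Kari}. Cohen and Goodman-Strauss recast Kari's idea as the overlay of two substitutive tilings of the hyperbolic plane with incommensurate growth rates~\cite{CGS}.

\medskip

The Cayley graph of $BS(1,n)$ is a union of sheets, each of which is itself a substitutive tiling of the hyperbolic plane. Aubrun and Kari carried Kari's construction to this group~\cite{AK}, and Esnay and Moutot proved that it is strongly aperiodic there~\cite{EM}. Aubrun and Schraudner then stated that the tilings of any primitive substitution can be laid on all sheets at once by an SFT~\cite[Theorem~5.2]{AS}. (Our comments on~\cite{AS}, and its numbering, refer to the arXiv version.) Their proof, written for $n=2$, uses twelve families of tiles to draw the edges of the tiling. It encodes a tiling by a case analysis, and recovers the edges with a transducer and computations on normal forms.

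\medskip

In this article we prove the theorem without drawing edges (Theorem~\ref{thm.main}). A group element only records the kind of tile it lies in. Since each level of the group is dense in $\R$, a configuration directly defines intervals, and counting points bounds their lengths exactly. An averaging argument then shows that the lengths are correct. The proof treats every $n\geq2$ and does not pass to a power of the substitution. It also supplies two facts that we could not derive from the rules of~\cite{AS}: distant sheets see the same tiling, and this tiling is not horizontally distorted (Remark~\ref{rem.needed}).

Zero entropy and strong aperiodicity follow for every primitive substitution, and so does the hierarchical application of~\cite{AS}. We do not obtain minimality. In the generality claimed in~\cite{AS} it is incompatible with the lifting theorem (Example~\ref{ex.seam}). We prove instead that there is a unique minimal subsystem.

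\medskip

The setting and the statement come from~\cite{AS}. The use of incommensurate growth rates comes from~\cite{Kari,CGS}. Storing information about a hierarchy along its borders is a classical device~\cite{Robinson,Mozes,GS98}, and Bartholdi and Salo solve related synchronization problems on the lamplighter group~\cite{BS}. Durand, Gamard and Grandjean observed that rules of Kari's type can admit unintended irregular configurations~\cite{DGG}.

\section{Subshifts on $BS(1,n)$}

\subsection{Levels, lines and sheets}

Fix $n\geq2$, and let $D:=\Z[\frac1n]$ and $G:=BS(1,n)=\langle a,t\mid t^{-1}at=a^n\rangle$. We use the standard isomorphism $\Phi(t^ia^jt^{-k})=(jn^{-i},k-i)$ to identify $G$ with $D\times\Z\subset\R^2$, with law $(u,k)(u',k')=(u+n^ku',k+k')$. Elements of $G$ are called \emph{sites}. For $g=(u,k)$ we have
\[ga=(u+n^k,k),\qquad gt=(u,k-1).\]
The \emph{level} $k$ is $D\times\{k\}$. A \emph{line} of level $k$ is a coset $g\langle a\rangle$ in that level, which we view as the subset $u+n^k\Z$ of $D$. A line is contained in exactly one line of each lower level, and these lines exhaust $D$. Hence any two lines lie in a common line. A \emph{sheet} is a nested sequence of lines, one on each level.

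An \emph{interval} of $D$ is a bounded order-convex subset $J$, with length $|J|:=\sup J-\inf J$.

\begin{lemma}\label{lem.count}
Let $r\geq1$ be an integer. If an interval $J$ of $D$ meets every line of level $k$ in at least $r$ points, then $|J|\geq rn^k$. If it meets every such line in at most $r$ points, then $|J|\leq rn^k$.
\end{lemma}

\begin{proof}
We use that $D$ is dense. If $|J|<rn^k$, then $J\subset\,]u,u+rn^k[$ for some $u\in D$, and $u+n^k\Z$ meets $J$ in fewer than $r$ points. If $|J|>rn^k$, then $J$ contains both $u$ and $u+rn^k$ for some $u$, and $u+n^k\Z$ meets $J$ in more than $r$ points.
\end{proof}

\subsection{Subshifts and entropy}

The group acts on configurations $x\in\Sigma^G$, with $\Sigma$ finite, by $(gx)_{g'}=x_{g^{-1}g'}$. A \emph{subshift} is a closed invariant set. It is an SFT if it is defined by a condition on the symbols in $gF$, imposed for all $g\in G$, where $F$ is finite. It is \emph{strongly aperiodic} if all stabilizers are trivial, and \emph{minimal} if it is nonempty and all its orbits are dense. The sets
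\[F_q:=\{(u,k)\in\Z^2\mid 0\leq u<qn^q,\ 0\leq k<q\}\]
form a F\o lner sequence, since right multiplication by a generator sends a proportion at most $1/q$ of $F_q$ outside $F_q$. The \emph{entropy} of a subshift $X$ is $\lim_q |F_q|^{-1}\log\sharp\{x|_{F_q}\mid x\in X\}$. It does not depend on the F\o lner sequence~\cite{OW}.

\section{Tilings defined by a substitution}

A \emph{substitution} $\sigma$ on a finite alphabet $\A$ is a finite set of rules $c\to w$, with $c\in\A$ and $w$ a nonempty word, at least one for each letter. It is \emph{deterministic} if each letter has exactly one rule. We assume that $\sigma$ is \emph{primitive}: for some $N$, every word derived from a letter in $N$ steps contains all letters. We also assume that there are $\lambda>1$ and positive \emph{weights} $v(c)$ such that $\lambda v(c)=\sum_j v(w_j)$ for every rule $c\to w$. Put $\ell:=\log_n\lambda$.

Suppose $\ell$ is rational, and keep one rule per letter. A power of $\lambda$ is an integer, so each algebraic conjugate of $\lambda$ is an eigenvalue of the incidence matrix with modulus $\lambda$. By the Perron--Frobenius theorem $\lambda$ has no other conjugate and is a simple eigenvalue. Hence $\lambda$ is rational and $v$ is a multiple of an integer vector.

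As in~\cite{AS}, we are free to rescale $v$. We fix a letter $b$ and \emph{any scale such that $v\geq1$ and $v(b)$ is an integer, with all weights integers if $\ell$ is rational}.

\medskip

Following~\cite{CGS,ABM,AS}, the \emph{$c$-tile} in position $(p,y)$ is the rectangle
\[[p,p+v(c)n^y[\ \times\ ]y-\ell,y],\]
and $y$ is its \emph{top}. A \emph{$\sigma$-tiling} is a partition of $\R^2$ into tiles, arranged in rows with tops $y_0-i\ell$ for $i\in\Z$. The tiles just below a $c$-tile, its \emph{children}, must cover exactly its bottom side and spell $w$ for some rule $c\to w$. We write $\tau(z)$ for the letter of the tile of $\tau$ that contains $z$.

Such tilings exist. By primitivity, some letter occurs strictly inside a word derived from itself, and nesting this occurrence infinitely often fills the plane.

\section{An SFT on $BS(1,n)$ for $\sigma$-tilings}\label{sec.sft}

Let $V:=\max v$ and $L:=\lceil\lambda V\rceil$, and fix an integer $s$ with $n^s\geq3L$. A tile is \emph{at height $k$} if it meets $\R\times\{k\}$. Its top then lies in $[k,k+\ell[$, so its width lies in $[n^k,Ln^k]$.

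\paragraph{The alphabet}

Let $\tau$ be a $\sigma$-tiling and $k\in s\Z$. The \emph{block} of a tile at height $k+s$ is the ordered tree of its descendants, down to those at height $k$, which are the leaves. The generations below the root are the rows with top in $[k,k+s[$. Each node carries its letter and a \emph{mark}. The mark is $s$ for the root, and $\lfloor y\rfloor-k$ for any other node, where $y$ is its top. Only finitely many blocks occur in $\sigma$-tilings. Each has at least three leaves, because $n^s\geq3L$.

A tile $T$ at height $k\in s\Z$ receives two labels.
\begin{itemize}
\item Its \emph{type} is $(B,r)$ if $T$ is the $r$-th leaf of a block $B$. We call $r$ its \emph{rank}. The type determines the letter of $T$.
\item If $r>1$, its \emph{memory} is the triple of the types of $T$ and of the next two tiles to its right. If $r=1$, its memory is that of the root of its block. The memory is blank if this recursion never stops.
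\end{itemize}
The \emph{code} of $\tau$ gives each site $(u,k)$ the \emph{counter} $k\bmod s$. If $k\in s\Z$, the site also gets the type and memory of the tile containing it, and it is \emph{flagged} if $(u+n^k,k)$ lies in another tile. This uses a finite alphabet.

\paragraph{The local rules}

We first require that the counter is unchanged by $a$ and decreases by one along $t$. It then depends only on the level. Levels with counter $0$ are \emph{active}, and they alone carry types, memories and flags. The flags cut each active line into \emph{runs}, each ending at a flagged site.

\begin{enumerate}
\item A run has at most $L$ sites, which share one type and one memory. The runs of a line split into \emph{families} of consecutive runs with types $(B,1),\dots,(B,r)$, where $r$ is the number of leaves of $B$. The blocks of two consecutive families occur side by side in some $\sigma$-tiling.

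\item Let $C$ be an active line, and let $C'\supset C$ be the line $s$ levels lower. Every family of $C'$ meets $C$, and these intersections are the runs of $C$. Each has the letter of the root of the family's block, and the memory of the family's first run.

\item The memory of a run of rank $>1$ is the triple of the types of that run and of the next two.

\item Consider a non-root node with letter $b$ and mark $j$ in the block of a family. The runs that correspond to the leaves of its subtree have, in total, between $v(b)n^j$ and $v(b)n^{j+1}$ sites.
\end{enumerate}
Runs and families have bounded size, so these rules are local. If $\ell$ is irrational, they define the SFT $X_\sigma$.

\paragraph{One more rule when $\ell$ is rational}

Let $e:=nLV+1$, and let $\eta$ be the substitution $0\to0^e$ with weight $1$. Since $e$ is coprime to $n$, the number $\ell':=\log_ne$ is irrational. Choose $s$ such that $s/\ell$ is an integer and $n^s\geq3e$, and use it for both $\sigma$ and $\eta$. A configuration of $X_\sigma$ now has two layers with the same counter. The first obeys Rules 1--4 for $\sigma$, and the second belongs to $X_\eta$. For an active site $g$ put
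\[d(g):=f(g)-Vf'(g).\]
Here $f(g)$ is the weight of the letter at $g$ if $g$ is flagged in the first layer, and $f'(g)=1$ if $g$ is flagged in the second. Otherwise they are $0$.

\begin{enumerate}
\item[5.] Each active line has a sign $\epsilon=\pm1$ such that the sum of $\epsilon d$ over any finite set of consecutive sites is at most $2V$.
\end{enumerate}
To make this rule local, write $\epsilon$ on every site of the line, together with a register $z\in\{0,\dots,2V\}$ that satisfies $z(ga)=\max(0,z(g)+\epsilon d(g))$. Such a register implies Rule~5 by telescoping. Conversely, under Rule~5 we may take for $z(g)$ the largest sum of $\epsilon d$ over a possibly empty segment that ends just before $g$.

\paragraph{Reading the letters}

Given $x\in X_\sigma$ and a site $(u,h)$, let $k$ be the active level with $k\leq h<k+s$. The type at $(u,k)$, in the first layer if there are two, designates a leaf of a block. Let $\bar x(u,h)$ be the letter of the lowest node with mark $\geq h-k$ on the path from this leaf to the root. This is a local function of $x$. We may therefore add $\bar x(gat)$ to the symbol $x_g$ as one more coordinate, denoted $\pi(x_g)$, and still have an SFT.

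\section{Correctness of the encoding}

\begin{theorem}\label{thm.main}
Let $n\geq2$, and let $\sigma$ be a primitive substitution with expanding eigenvalue $\lambda>1$. The SFT $X_\sigma$ on $BS(1,n)$ has the following properties.
\begin{enumerate}
\item[(i)] For every $\sigma$-tiling $\tau$ there is $x\in X_\sigma$ such that $\pi(x_g)=\tau(\Phi(gat))$ for all $g$.
\item[(ii)] For every $x\in X_\sigma$ there is a $\sigma$-tiling $\tau$ such that, for all $g$, the letter $\pi(x_g)$ is that of a tile of $\tau$ whose closure contains $\Phi(gat)$.
\end{enumerate}
\end{theorem}

So (ii) says that $\pi(x_g)=\tau(\Phi(gat))$, where a point on an edge may be given to any tile that it touches. The tiles of~\cite{AS} are closed, and the value on edges is left unspecified there. This latitude cannot be removed. Our samples $u\mapsto\tau(u,k)$ are right-continuous, but a limit of samples of translates of $\tau$ need not be, and such limits belong to the compact set $\pi(X_\sigma)$.

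We prove the two halves separately.

\begin{lemma}\label{lem.forward}
For every $\sigma$-tiling $\tau$ there is $x\in X_\sigma$ with $\bar x(u,h)=\tau(u,h)$ at every site.
\end{lemma}

\begin{proof}
Let $x$ be the code of $\tau$. On a line of level $k\in s\Z$, the runs are the traces of the tiles at height $k$, and each has between $1$ and $L$ sites. Rules 1--3 thus restate the definitions. Rule~4 holds because a $b$-tile with mark $j$ has width between $v(b)n^{k+j}$ and $v(b)n^{k+j+1}$. The tile containing $(u,h)$ is the lowest tile above $u$ with top $\geq h$, so $\bar x(u,h)=\tau(u,h)$.

If $\ell$ is rational, take as second layer the code of any $\eta$-tiling. Let $y$ and $y'$ be the tops of the rows at height $k$ in the two tilings. The flags on $r$ consecutive sites of level $k$ correspond to the tiles whose right end lies in a certain half-open interval of length $rn^k$. The total width of these tiles differs from $rn^k$ by at most the largest width in the row. So the sum of $d$ over these sites is within $2V$ of $r(n^{k-y}-Vn^{k-y'})$. Rule~5 holds with any $\epsilon$ such that $\epsilon(n^{k-y}-Vn^{k-y'})\leq0$.
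\end{proof}

\begin{lemma}\label{lem.backward}
For every $x\in X_\sigma$ there is a $\sigma$-tiling $\tau_x$ such that each site $(u,h)$ lies in the closure of a tile with letter $\bar x(u,h)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: all lines of a level see the same partition.}
Let $C$ be an active line, and let $C=C_0\subset C_1\subset\cdots$ be the active lines below it. Given a run $R_0$ of $C$, let $R_{j+1}$ be the union of the families of $C_{j+1}$ that meet $R_j$. By Rule~2, $R_j$ is a finite set of consecutive points of $C_j$ and $R_{j+1}\cap C_j=R_j$. Moreover the sets $R_j$ that come from the different runs partition $C_j$. The unions $\bigcup_jR_j$ therefore form a partition $P(C)$ of $D$ into intervals, whose traces on $C$ are the runs. We label each interval with the type and memory of its run.

We claim that the labelled partition $P(C)$ depends only on the level of $C$. If $\tilde C$ is another line of that level, then $C_j=\tilde C_j$ for some $j$. By induction it suffices to show that $P(C_1)=P(\tilde C_1)$ implies $P(C)=P(\tilde C)$. Now $P(C)$ arises from $P(C_1)$ by merging each family and keeping its first memory, and likewise for $\tilde C$. So the intervals and the memories agree.

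For the types, consider an interval $J$ and the two intervals before it. Blocks have at least three leaves, so at most one of the three has rank~1 for $C$, and at most one has rank~1 for $\tilde C$. One of them thus has rank $>1$ for both lines. By Rule~3, its memory gives the type of $J$ for both. This proves the claim, and we write $P_k$ for the partition of the active level $k$.

\medskip\noindent
\textbf{Step 2: these partitions form a tiling, up to stretching.}
By Rule~1, all blocks of level $k$ have the same number of generations, with the same marks. Insert these generations between $P_{k+s}$ and $P_k$. We obtain partitions $(Q_i)_{i\in\Z}$ of $D$ into intervals with letters, where $Q_{i+1}$ subdivides each interval of $Q_i$ according to a rule of $\sigma$. Each $Q_i$ is a non-root generation of the blocks of exactly one level $k$. If its mark is $j$, put $\kappa_i:=k+j$. By Step~1, Rules 1 and 4 apply to the traces of these intervals on \emph{every} line of level $k$. Lemma~\ref{lem.count} therefore gives
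\begin{align}
n^k&\leq|J|\leq Ln^k&&\text{for }J\in P_k,\label{eq.coarse}\\
v(b)n^{\kappa_i}&\leq|J|\leq v(b)n^{\kappa_i+1}&&\text{for }J\in Q_i\text{ with letter }b.\label{eq.sharp}
\end{align}
Write $v(J)$ for the weight of the letter of $J$, and define the \emph{stretch} of $J\in Q_i$ as
\[\rho(J):=\lambda^i|J|/v(J).\]
Lengths add up over the children $J'$ of $J$, so
\begin{equation}\label{eq.mean}
\rho(J)=\sum_{J'}\frac{v(J')}{\lambda v(J)}\,\rho(J').
\end{equation}
The coefficients have sum $1$, and each is at least $1/L$.

It is enough to prove that $\rho$ is constant. Indeed, suppose $\rho=n^{y_0}$ and put $y_i:=y_0-i\ell$. Then $|J|=v(J)n^{y_i}$ for $J\in Q_i$, so the rectangles $[\inf J,\sup J[\,\times\,]y_i-\ell,y_i]$ form a $\sigma$-tiling $\tau_x$. Every $Q_i$ contains the letter $b$, so~\eqref{eq.sharp} gives $\kappa_i\leq y_i\leq\kappa_i+1$. By definition, $\bar x(u,h)$ is the letter of the interval containing $u$ in the last $Q_i$ with $\kappa_i\geq h$. For this $i$,
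\begin{equation}\label{eq.height}
y_i-\ell=y_{i+1}\leq\kappa_{i+1}+1\leq h\leq\kappa_i\leq y_i.
\end{equation}
So $(u,h)$ lies in the closure of the corresponding tile.

\medskip\noindent
\textbf{Step 3: the stretch is constant when $\ell$ is irrational.}
Let $m_i$ and $M_i$ be the infimum and supremum of $\rho$ on $Q_i$. By~\eqref{eq.mean}, $m_i$ is non-increasing and $M_i$ is non-decreasing. By~\eqref{eq.coarse}, $0<M_i\leq LVm_i<\infty$ whenever $Q_i$ is one of the $P_k$. So as $i\to+\infty$ they have limits $0<m\leq M<\infty$, and $m\leq\rho\leq M$.

Every interval $J$ has a descendant $J'$ with letter $b$ exactly $N$ generations lower. By~\eqref{eq.mean},
\[M-\rho(J')\leq L^N(M-\rho(J))\quad\text{and}\quad\rho(J')-m\leq L^N(\rho(J)-m).\]
Suppose $m<M$, and fix $m<m'<M'<M$. These inequalities show that, for every large $i$, the partition $Q_i$ has intervals $J^-$ and $J^+$ with letter $b$ such that $\rho(J^-)<m'$ and $\rho(J^+)>M'$. As $\ell$ is irrational, we can choose such an $i$ and an integer $j$ with $\log_nm'<j+i\ell<\log_nM'$. Then
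\[|J^-|<v(b)n^j<|J^+|,\]
and~\eqref{eq.sharp} gives $\kappa_i<j<\kappa_i+1$, which is absurd. Hence $m=M$.

\medskip\noindent
\textbf{Step 4: the stretch is constant when $\ell$ is rational.}
Steps 1--3 apply to the second layer, which therefore describes an $\eta$-tiling. Its intervals on the active level $k$ have a common length $n^{y'(k)}$. The number $y'(k)$ is constant modulo $\ell'$, and $0\leq y'(k)-k\leq\ell'$ by~\eqref{eq.height}. Since $s/\ell'$ is irrational, the numbers $\gamma_k:=Vn^{k-y'(k)}$ accumulate at every point of $[V/e,V]\supset[1/L,V]$ as $k\to-\infty$ through active levels.

Fix an active level $h$. For $J\in P_h$ put $\alpha(J):=v(J)n^h/|J|$, which lies in $[1/L,V]$ by~\eqref{eq.coarse}. Let $C$ be a line of an active level $k<h$. Every block has $s/\ell$ generations below its root, so the intervals of $P_k$ inside $J$ have total weight $v(J)n^{h-k}$. The second layer has $|J|n^{-y'(k)}$ flags in $J\cap C$, up to an error of at most $2$. Therefore
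\[\sum_{u\in J\cap C}d(u,k)=\bigl(\alpha(J)-\gamma_k\bigr)|J|\,n^{-k}+O(1).\]
Suppose $\alpha(J)<\alpha(\tilde J)$ for two intervals of $P_h$. Let $k\to-\infty$ along a sequence for which $\gamma_k$ tends to a point strictly between these values. On one line of level $k$, the sum for $J$ tends to $-\infty$ and the sum for $\tilde J$ tends to $+\infty$. This contradicts Rule~5. So $\alpha$, and hence $\rho$, is constant on each $P_h$. By~\eqref{eq.mean}, $\rho$ is constant.
\end{proof}

Since $\pi(x_g)=\bar x(gat)$, the two lemmas prove Theorem~\ref{thm.main}.

\begin{remark}\label{rem.needed}
Rules 3 and 5 have no counterpart in~\cite{AS}, so we explain their role.

Example~3.5 of~\cite{AS} exhibits two tilings that agree on a lower half-plane and differ above it. Suppose the symbol at a site depends only on nearby tiles, as it does in~\cite{AS}. The two codes then agree on all low levels. Use one code on the lines contained in some very low line, and the other everywhere else. The result obeys the local rules but samples two different tilings. Memories prevent this, because they make the low levels determine the high ones.

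Next let $\ell$ be an integer. Take a tiling whose rows have half-integer tops, and distort it by $u\mapsto u+\delta\sin u$ with $\delta$ small. The result is not a $\sigma$-tiling, yet it satisfies Rules 1--4. As far as we can see, it also satisfies the rules of~\cite{AS}.
\end{remark}

\section{Dynamics of $X_\sigma$}

\begin{proposition}\label{prop.dyn}
The SFT $X_\sigma$ is strongly aperiodic and has zero entropy.
\end{proposition}

\begin{proof}
For aperiodicity we may assume that $\ell$ is irrational, since otherwise $X_\sigma$ has a layer in $X_\eta$. If $(p,j)\in G$ fixes $x$, then $(u,y)\mapsto(p+n^ju,y+j)$ preserves $\tau_x$. Thus $j\in\ell\Z$, so $j=0$. Translation by $p$ then preserves every row. High rows consist of arbitrarily wide tiles, so $p=0$.

For the entropy we may ignore the coordinate $\pi$, which is a local function of the others. Step~1 shows that the type of a run is determined by its memory and those of the two previous runs. With Rule~2, this gives a constant $r$ such that the type, memory and flag at $(u,k+s)$ are determined by those at the sites $(u+jn^k,k)$ with $|j|\leq r$. On $F_q$, these data are thus determined by the counter and by the integer sites of the lowest active level within distance $rn^q$ of $[0,qn^q]$. Signs and registers are then determined by one site on each line that meets $F_q$, and there are fewer than $n^q$ such lines. The logarithm of the number of patterns is therefore $O(qn^q)$, whereas $|F_q|=q^2n^q$.
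\end{proof}

Proposition~6.1 of~\cite{AS} asserts minimality whenever $\ell$ is irrational. This can fail for every SFT with property~(i).

\begin{example}\label{ex.seam}
Let $n=2$, $\sigma(0)=0(10)^4$, $\sigma(1)=1(01)^4$ and $v=3$, so that $\ell=\log_29$ is irrational. There is a $\sigma$-tiling whose rows all alternate. In its sample $g\mapsto\tau(g)$, the maximal constant words along a line have bounded lengths, and adjacent lengths differ by at most $1$. This property passes to the orbit closure.

There is also a $\sigma$-tiling whose rows all read $\cdots1010\,|\,0101\cdots$ around a vertical line. Its sample has adjacent maximal constant words of lengths at least $2r$ and at most $r+1$, for some $r\geq3$. So the second sample is not in the orbit closure of the first. As the change of position $g\mapsto gat$ is a conjugacy, no SFT with property~(i) is minimal.
\end{example}

The density argument of~\cite{AS} does give the following.

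\begin{proposition}
If $\sigma$ is deterministic and $\ell$ is irrational, then $X_\sigma$ contains exactly one minimal subshift.
\end{proposition}

\begin{proof}
The nesting construction gives a letter $c$ and a tiling in which any finitely many tiles descend from a common $c$-tile. After a generic map $(u,y)\mapsto(p+n^{y_*}u,y+y_*)$ with $p,y_*\in\R$, no top is an integer and no vertical edge has abscissa in $D$. Let $x^0$ be the code of this tiling. We show that $x^0$ lies in the orbit closure of every $x\in X_\sigma$, which suffices.

Let $F\subset G$ be finite. Neighboring tiles have a common ancestor, so the recursion for memories always stops. The pattern $x^0|_F$ is therefore read from finitely many descendants of one $c$-tile $T$. It depends only on the integer parts of their tops, and on the position of finitely many points of $D$ relative to their vertical edges. These data do not change when $T$ moves in a small neighborhood $U$ of its position.

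For any $x\in X_\sigma$, the data $Q_i$ and $\kappa_i$ can differ from those of $\tau_x$ only at vertical edges and at integer tops. So $x|_F=x^0|_F$ as soon as the active levels of $x$ are $s\Z$ and $\tau_x$ has a $c$-tile with position in $U$. Every $x$ has such a shift. Indeed, each row of $\tau_x$ contains a $c$-tile, the tops of the rows are dense modulo $s$, and $D$ is dense in $\R$.
\end{proof}

\section{An application: hierarchical tilings on every sheet}

Let $\sigma$ be the substitution $0\to00000$. A \emph{tileset} is a finite set of decorations of the $\sigma$-tile, with matching conditions between tiles that touch. Goodman-Strauss's hyperbolic version of Robinson's tiles~\cite{GS10} is one. The next statement thus contains~\cite[Theorem~7.2]{AS}.

\begin{theorem}
Let $n\geq2$, and consider a tileset that admits a tiling. There is a nonempty, strongly aperiodic SFT on $BS(1,n)$ with zero entropy in which every configuration carries a valid tiling, the same on all sheets.
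\end{theorem}

\begin{proof}
Repeat the construction of Section~\ref{sec.sft} with validly decorated tilings. Record the decorations in the blocks, and let Rule~2 copy the decoration of the root along with its letter. The proofs of Theorem~\ref{thm.main} and Proposition~\ref{prop.dyn} are unchanged. Two touching tiles of $\tau_x$ lie in one block or in two consecutive blocks of some level, so they match by Rule~1.
\end{proof}

\end{document}
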